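\documentclass[12pt]{amsart}

\usepackage{latexsym, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Ric{\operatorname{Ric}}
\def\div{\operatorname{div}}
\def\sn{\operatorname{sn}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\Q{\mathcal{Q}}
\def\I{\mathcal{I}}

\begin{document}

\title[Reverse isoperimetric inequality for critical metrics]
{A reverse isoperimetric inequality for critical metrics of the volume functional}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider critical points of the volume functional on the space of zero
scalar curvature metrics with a given boundary metric on a compact
$n$-manifold. Miao and Tam bounded their volume from below when the boundary
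embeds isometrically in $\R^n$ as a strictly convex hypersurface. We show
that for $3\le n\le 6$ no embedding is needed: the volume is at least that
of the Euclidean ball with the same boundary area, and only the ball gives
equality. The boundary may be disconnected if $n=3,4$. For $n\ge 7$ we prove
the inequality up to an explicit factor which exceeds $3/4$ and tends to $1$.
We also remove the convexity assumption from the theorem of Miao and Tam in
every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a connected compact manifold of dimension $n\ge3$ with
nonempty smooth boundary $\Sigma$. For a metric $\gamma$ on $\Sigma$, denote
by $\mathcal{M}^0_\gamma$ the space of zero scalar curvature metrics on
$\Omega$ which induce $\gamma$. In this paper a {\em critical metric} is a
smooth critical point of the volume $V(\cdot)$ on $\mathcal{M}^0_\gamma$.
Euclidean balls are examples, and so are certain regions around the horizon
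of a spatial Schwarzschild manifold \cite{MT11}. We ask how small the volume
of a critical metric can be in terms of the boundary.

The question goes back to Miao and Tam \cite[Theorem 3.3]{MT09}. They assumed
that $\Sigma$ is connected, that $(\Sigma,\gamma)$ is isometric to a strictly
convex hypersurface in $\R^n$ enclosing a volume $V_0$, and that $\Omega$ is
spin if $n\ge8$. Their conclusion is that
\begin{equation}\label{MT}
V(g)\ge V_0 ,
\end{equation}
with equality only for a Euclidean ball. Corvino, Eichmair and Miao
\cite{CEM} removed the spin assumption.

For $n\ge4$ a general metric $\gamma$ has no isometric embedding in $\R^n$,
even locally, so one would like an intrinsic statement. Let $\omega$ be the
area of the unit sphere in $\R^n$ and let
$$
V_*=\frac{\omega}{n}\left(\frac{|\Sigma|}{\omega}\right)^{\frac n{n-1}}
$$
be the volume of the Euclidean ball with boundary area $|\Sigma|$. Whenever
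$V_0$ is defined, the isoperimetric inequality gives $V_*\ge V_0$. Combining
Theorems \ref{thm-34}, \ref{thm-6} and \ref{thm-5} below, we obtain our main
result.

\begin{thm}\label{main}
Let $g$ be a critical metric on $\Omega$ and let $3\le n\le 6$. If $n\ge5$,
assume that $\Sigma$ is connected. Then
\begin{equation}\label{rev}
V(g)\ge V_* .
\end{equation}
Equality holds if and only if $(\Omega,g)$ is isometric to a Euclidean ball.
\end{thm}

If $\Sigma$ is connected, its mean curvature $H$ is constant, and
\eqref{rev} is equivalent to the area bound
$H^{n-1}|\Sigma|\le (n-1)^{n-1}\omega$.

For $n=3$ and connected $\Sigma$, \eqref{rev} is due to Corvino, Eichmair and
Miao \cite[Proposition 2.5]{CEM}; see \cite{BDRR} for nonzero scalar
curvature. Their proof bounds $V(g)$ from below in terms of $|\Sigma|$ and
the total scalar curvature of $\gamma$, and then applies the Gauss--Bonnet
theorem. The last step is not available when $n\ge4$. Barros and da Silva
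\cite{BS} obtained the area bound when the boundary is Einstein. The
estimates in \cite{BBR, BDR, DPR} involve further quantities, such as the
potential function of $g$, the curvature of $\gamma$ or a Yamabe constant,
and spectral estimates were recently given in \cite{DGR}. As far as we know,
no lower bound for $V(g)$ in terms of $|\Sigma|$ alone was available for
$n\ge4$.

We expect \eqref{rev} to hold in every dimension, but we have not proved it
for $n\ge7$. In that range Theorem \ref{thm-high} gives the following
asymptotically sharp substitute.

\begin{thm}\label{main-high}
Let $g$ be a critical metric on $\Omega$, with $n\ge7$ and $\Sigma$
connected. Then
$$
V(g)\ge \delta_n V_*,\qquad
\delta_n=\left(\frac{3}{(n-1)^{3/2}}\right)^{\frac1{n-1}} .
$$
Here $\delta_n>3/4$, and $\delta_n\to1$ as $n\to\infty$.
\end{thm}

When the boundary does embed, the sharp inequality \eqref{MT} holds in every
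dimension without convexity. This is Theorem \ref{thm-embed}.

The Ricci tensor of a critical metric is trace free, so the usual comparison
theorems do not apply. Instead we use that the Ricci curvature along a
geodesic equals $(f''+1)/f$, where $f$ is the potential function. On a chord,
that is, a geodesic from $\Sigma$ to $\Sigma$, the weight that enters the
Jacobian comparison is proportional to the Euclidean value of $f$. This leads
to a sharp bound for the Jacobian in which no curvature appears
(Proposition \ref{chord}). We then integrate over chords. The use of chords
and of Santal\'o's formula for sharp isoperimetric inequalities is due to
Croke \cite{Croke84}; see also \cite{KK}. Chen, Ghomi and Wang
\cite{CGW1,CGW2} combined chord estimates with additional integral identities
to go beyond dimension four, and our arguments for $n=5,6$ are in the same
spirit. Those papers assume an upper bound on the sectional curvature and
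prove the opposite inequality.

In Section \ref{sec-basic} we collect some identities and treat embedded
boundaries. Section \ref{sec-chords} contains the chord inequality and the
cases $n=3,4,6$. Section \ref{sec-five} deals with $n=5$ by means of a
monotone quantity along geodesics. In Section \ref{sec-high} we replace
geodesics by the trajectories of a particle in the potential $-f$ and prove
Theorem \ref{main-high}. A one-dimensional inequality needed for $n=6$ is
proved in an appendix.

\section{Critical metrics with zero scalar curvature}\label{sec-basic}

Throughout, $g$ is a critical metric and $\nu$ is the outward unit normal to
$\Sigma$. We omit volume and area forms. By \cite[Theorem 2.1]{MT09}, there
is a smooth function $\lambda$ which vanishes on $\Sigma$ and satisfies
$-(\Delta\lambda)g+\nabla^2\lambda-\lambda\Ric=g$. For $f=(n-1)\lambda$ this
reads
\begin{equation}\label{eq}
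\nabla^2f=f\Ric-g,\qquad \Delta f=-n,\qquad f|_\Sigma=0 .
\end{equation}
By the maximum principle and the Hopf lemma, $f>0$ in the interior and
$\nabla f=-\kappa\nu$ on $\Sigma$ with $\kappa>0$. Since $\nabla^2f=-g$ along
$\Sigma$, the function $\kappa$ is locally constant and the second
fundamental form of $\Sigma$ is $\kappa^{-1}\gamma$
\cite[Theorem 3.2]{MT09}. Thus $\Sigma$ is strictly convex and
$H=(n-1)/\kappa$. Integrating $\Delta f=-n$ gives
\begin{equation}\label{flux}
nV(g)=\oint_\Sigma\kappa .
\end{equation}
If $\Sigma$ is connected, we may arrange $\kappa=1$ by replacing $(g,f)$ with
$(t^2g,t^2f)$, and then
\begin{equation}\label{ratio}
\frac{V(g)}{V_*}=\left(\frac{\omega}{|\Sigma|}\right)^{\frac1{n-1}} .
\end{equation}

The next lemma rests on the Robinson--Shen type identity of
\cite[Lemma 2]{BBR}. Part (i) and the gradient estimate in (iii) are known
\cite{CEM,BBR}.

\begin{lma}\label{basic}
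Let $P=|\nabla f|^2+2f$.
\begin{enumerate}
\item[(i)] If $\Ric(\nu,\nu)=0$ on $\Sigma$, then $(\Omega,g)$ is isometric
to a Euclidean ball.
\item[(ii)] $\displaystyle\int_\Omega\left[n(n+2)f+f^3|\Ric|^2\right]
=\oint_\Sigma\kappa^3$.
\item[(iii)] If $\Sigma$ is connected, then $P\le\kappa^2$ on $\Omega$ and
$\Ric(\nu,\nu)\le0$ on $\Sigma$.
\end{enumerate}
\end{lma}

\begin{proof}
As $\Ric$ is trace free and divergence free, \eqref{eq} implies
\begin{equation}\label{RS}
\nabla P=2f\Ric(\nabla f),\qquad \div(\Ric(\nabla f))=f|\Ric|^2 .
\end{equation}
Hence $\int_\Omega f|\Ric|^2=-\oint_\Sigma\kappa\Ric(\nu,\nu)$. In case (i),
$g$ is therefore Ricci flat. A critical metric which is Einstein is a
geodesic ball in a simply connected space form \cite[Theorem 1.1]{MT11}, and
(i) follows.

By \eqref{RS},
$\div(f^2\Ric(\nabla f))=f^3|\Ric|^2+\la\nabla f,\nabla P\ra$. Integrating
by parts,
$$
0=\int_\Omega f^3|\Ric|^2+n\int_\Omega P-\oint_\Sigma\kappa^3 .
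$$
Since $\int_\Omega|\nabla f|^2=n\int_\Omega f$, we have
$\int_\Omega P=(n+2)\int_\Omega f$. This proves (ii).

Finally, $\div(f^{-1}\nabla P)\ge0$ in the interior. Applying the maximum
principle on $\{f\ge\ve\}$ and letting $\ve\to0$ gives $P\le\kappa^2$. Along
an inward normal geodesic, \eqref{RS} shows that
$P=\kappa^2+\kappa^2\Ric(\nu,\nu)s^2+O(s^3)$. So $\Ric(\nu,\nu)\le0$.
\end{proof}

We now extend \eqref{MT} to arbitrary embeddings. The Euclidean part of the
argument is the one used by Ros \cite{Ros} for hypersurfaces of constant
scalar curvature.

\begin{thm}\label{thm-embed}
Let $n\ge3$. Suppose $\Sigma$ is connected and $(\Sigma,\gamma)$ is isometric
to the boundary $\Sigma_0$ of a smooth bounded domain in $\R^n$ of volume
$V_0$. Then $V(g)\ge V_0$. If equality holds, $(\Omega,g)$ is isometric to a
Euclidean ball.
\end{thm}

\begin{proof}
Let $H_0$ be the mean curvature of $\Sigma_0$ and let $R_\gamma$ be the
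scalar curvature of $\gamma$. The Gauss equations in $\R^n$ and in $\Omega$,
together with Lemma \ref{basic}(iii), give
\begin{equation}\label{gauss}
\frac{n-2}{n-1}H_0^2\ \ge\ R_\gamma\ =\ \frac{n-2}{n-1}H^2-2\Ric(\nu,\nu)
\ \ge\ \frac{n-2}{n-1}H^2 .
\end{equation}
Since $H_0$ is positive somewhere and $\Sigma_0$ is connected, $H_0\ge H$.
For a smooth bounded domain with $H_0>0$ one has
$nV_0\le\oint_{\Sigma_0}(n-1)/H_0$ \cite[Theorem 1]{Ros}. Hence
$nV_0\le\kappa|\Sigma|=nV(g)$. Equality forces $H_0=H$. Then
$\Ric(\nu,\nu)=0$ by \eqref{gauss}, and Lemma \ref{basic}(i) applies.
\end{proof}

The argument of \cite[Theorem 4.4]{MT09} now extends to nonconvex domains.

\begin{cor}
Let $\Omega\subset\R^n$ be a smooth bounded domain with connected boundary
which is not a ball, and let $\gamma$ be the induced boundary metric. Then no
smooth metric minimizes the volume in $\mathcal{M}^0_\gamma$.
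\end{cor}

\begin{proof}
A minimizer is critical, so its volume is at least $V_0$. But the Euclidean
metric on $\Omega$ is not critical \cite[Theorem 3.1]{MT09}, so
$\mathcal{M}^0_\gamma$ contains metrics of volume less than $V_0$.
\end{proof}

\section{Volume comparison in dimensions three, four and six}\label{sec-chords}

For $q\in\Sigma$, let $S_q^+$ be the set of unit vectors $v$ at $q$ with
$\cos\theta:=-\la v,\nu\ra>0$. Then
$$
\int_{S_q^+}\cos\theta\,dv=\mu_n ,
$$
where $\mu_n$ is the volume of the unit ball in $\R^{n-1}$. For $v\in S_q^+$,
let $\sigma_v$ be the geodesic with initial velocity $v$. Let
$T=T(v)\in(0,\infty]$ be its first return time to $\Sigma$, and let
$\tau=\tau(v)\le T$ be the last time up to which it minimizes distance in
$\Omega$. Let $J(s)$ be the volume density in polar coordinates at $q$. Along
$\sigma_v$ we write $f=f(s)$ and $\rho=\Ric(\sigma_v',\sigma_v')$. By
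\eqref{eq} and the Riccati inequality,
\begin{equation}\label{ode}
f''+1=f\rho,\qquad
\left(\frac{J'}{J}\right)'+\frac1{n-1}\left(\frac{J'}{J}\right)^2+\rho\le0
\quad\text{on }(0,\tau).
\end{equation}
We put $a=f'(0)=\kappa(q)\cos\theta$. If $T<\infty$, we also put
$$
q'=\sigma_v(T),\qquad b=-f'(T)=\kappa(q')\la\sigma_v'(T),\nu\ra .
$$
Note that $b>0$, because $f''(T)=-1$ and $f>0$ on $(0,T)$.

Since $\Sigma$ is strictly convex, every other point of $\Omega$ is joined to
$q$ by a minimizing geodesic $\sigma_v$ with $v\in S_q^+$, which meets
$\Sigma$ only at its endpoints. The map $v\mapsto q'$ is smooth on the open
set $\{T<\infty\}$, and its Jacobian is $|J(T)|/\la\sigma_v'(T),\nu\ra$. Let
$$
M_q=\{v\in S_q^+\ |\ \tau(v)=T(v),\ J(T)>0\}.
$$
By the area formula, for any measurable $\varphi\ge0$ on $\Sigma$,
\begin{equation}\label{area}
\oint_\Sigma\frac{\varphi}{\kappa}\le\int_{M_q}\varphi(q')\frac{J(T)}{b}\,dv .
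\end{equation}
We also need Santal\'o's formula (see \cite{Croke80}). Some geodesics may
never reach $\Sigma$, so it takes the form of an inequality: for any
continuous $F\ge0$ on the unit tangent bundle $S\Omega$,
\begin{equation}\label{santalo}
\oint_\Sigma\int_{S_q^+}\left(\int_0^{T}F(\sigma_v'(s))\,ds\right)
\cos\theta\,dv\le\int_{S\Omega}F .
\end{equation}

The following lemma is a standard consequence of the Riccati inequality. We
write $\sn s=s$ if $\epsilon=0$, and $\sn s=\sin s$ if $\epsilon=1$.

\begin{lma}\label{green}
Let $\epsilon\in\{0,1\}$, and assume $T<\pi$ if $\epsilon=1$. Suppose
$s^{-m}\J(s)$ is smooth and positive on $[0,T]$ and equals $1$ at $s=0$,
where $m\ge1$. Suppose $\Theta=\J'/\J$ satisfies
$\Theta'+\Theta^2/m+m\epsilon+\rho\le0$ with $\rho$ continuous on $[0,T]$.
Then
$$
\log\frac{\J(T)}{\sn^mT}\le-\int_0^TG\rho\,ds,\qquad
G(s)=\frac{\sn s\,\sn(T-s)}{\sn T}.
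$$
\end{lma}

\begin{proof}
The function $j=\log(\J/\sn^m)$ satisfies $(\sn^2j')'\le-\rho\sn^2$ and
$j(0)=0$. Integrate twice and use $\sn^2s\int_s^T\sn^{-2}=G(s)$.
\end{proof}

For $u>0$, let $D(u)=u^{-1}-1+\log u$. This is nonnegative and vanishes only
at $u=1$.

\begin{prop}\label{chord}
Let $v\in M_q$. Write $f=f_0u$ along $\sigma_v$, where $f_0=s(T-s)/2$, and
let $\E=\frac2T\int_0^TD(u)\,ds$. Then
\begin{equation}\label{chord-e}
J(T)\le4ab\,T^{n-3}e^{-\E}.
\end{equation}
If $\E=0$, then $\Ric(v,v)=0$.
\end{prop}

\begin{proof}
The function $u$ is smooth and positive on $[0,T]$, with $u(0)=2a/T$ and
$u(T)=2b/T$. We apply Lemma \ref{green} with $m=n-1$ and $\epsilon=0$, so
that $G=2f_0/T$. By \eqref{ode} and two integrations by parts,
\begin{align*}
\int_0^TG\rho\,ds
&=\frac2T\int_0^T\frac{1-u+2f_0'u'+f_0u''}{u}\,ds\\
&=\frac2T\int_0^T\left(\frac1u-1+f_0'\frac{u'}u+f_0\frac{u'^2}{u^2}\right)ds\\
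&=-\log\big(u(0)u(T)\big)+\frac2T\int_0^T\left(D(u)+f_0\frac{u'^2}{u^2}\right)ds .
\end{align*}
This is at least $-\log(4ab/T^2)+\E$, which proves \eqref{chord-e}. If
$\E=0$, then $f=f_0$. Hence $\rho=0$ on $(0,T)$, and by continuity at $s=0$.
\end{proof}

Taking $\varphi=1$ in \eqref{area}, we obtain for every $q\in\Sigma$
\begin{equation}\label{master}
\frac1{\kappa(q)}\oint_\Sigma\frac1\kappa
\le4\int_{M_q}T^{n-3}e^{-\E}\cos\theta\,dv .
\end{equation}

\begin{thm}\label{thm-34}
Let $\Sigma$ be possibly disconnected. Then
$$
\max_\Sigma H\cdot\oint_\Sigma H\le16\pi\quad\text{if }n=3,\qquad
\left(\oint_\Sigma H\right)^2\le72\pi^2V(g)\quad\text{if }n=4 .
$$
In both cases $V(g)\ge V_*$, and $V(g)=V_*$ only for a Euclidean ball.
\end{thm}

\begin{proof}
If $n=3$, the right side of \eqref{master} is at most $4\mu_3=4\pi$, which
gives the first inequality. Now integrate \eqref{master} over $q$. If $n=4$,
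use \eqref{santalo} with $F=1$. We get
\begin{equation}\label{34}
\left(\oint_\Sigma\frac1\kappa\right)^2\le
\begin{cases}\omega|\Sigma|,& n=3,\\ 4\omega V(g),& n=4.\end{cases}
\end{equation}
As $\omega=2\pi^2$ for $n=4$, this contains the second inequality. By
\eqref{flux} and the Cauchy--Schwarz inequality,
$|\Sigma|^2\le nV(g)\oint_\Sigma\kappa^{-1}$. Together with \eqref{34}, this
gives $|\Sigma|^n\le\omega\,(nV(g))^{n-1}$ in both cases, that is,
$V(g)\ge V_*$.

If $V(g)=V_*$, then equality holds in \eqref{34}. So for almost every
$(q,v)$ we have $v\in M_q$ and $\E=0$, and hence $\Ric(v,v)=0$. By continuity
$\Ric=0$ along $\Sigma$, and Lemma \ref{basic}(i) applies.
\end{proof}

For $n=6$ the weight $T^3$ in \eqref{master} is not an integral along the
chord. However, the factor $e^{-\E}$ allows us to bound it by one.

\begin{thm}\label{thm-6}
If $n=6$, then
$$
\left(\oint_\Sigma\frac1\kappa\right)^2\le\omega\oint_\Sigma\kappa^3 ,
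$$
with equality only for a Euclidean ball. In particular, if $\Sigma$ is
connected, then $V(g)\ge V_*$, with equality only for a Euclidean ball.
\end{thm}

\begin{proof}
For $\xi\in S\Omega$, define
$$
F(\xi)=24f\left[1+\big(1+f\Ric(\xi,\xi)\big)^2\right]\ge0 .
$$
Along a chord, $1+f\rho=2+f''$. So Lemma \ref{onedim} in the appendix gives
$$
4T^3e^{-\E}\le\int_0^TF(\sigma_v')\,ds\qquad\text{for }v\in M_q,
$$
with strict inequality unless $\E=0$. Since $\Ric$ is trace free, the
averages of $\Ric(\xi,\xi)$ and $\Ric(\xi,\xi)^2$ over the unit sphere are
$0$ and $2|\Ric|^2/(n(n+2))$. Here $n(n+2)=48$. Integrating \eqref{master}
over $q$, and using \eqref{santalo} and Lemma \ref{basic}(ii), we find
$$
\left(\oint_\Sigma\frac1\kappa\right)^2\le\int_{S\Omega}F
=\omega\int_\Omega\left(48f+f^3|\Ric|^2\right)=\omega\oint_\Sigma\kappa^3 .
$$
Since $F>0$ over the interior of $\Omega$, equality implies that $v\in M_q$
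and $\E=0$ for almost every $(q,v)$. We conclude as in Theorem \ref{thm-34}.
The last statement follows from \eqref{ratio}.
\end{proof}

\section{Volume comparison in dimension five}\label{sec-five}

In this section $n=5$, $\Sigma$ is connected and $\kappa=1$. Thus
$|\nabla f|\le1$ by Lemma \ref{basic}(iii). Fix $q\in\Sigma$ and let
$r=d(q,\cdot)$. In place of Santal\'o's formula we use the divergence theorem
for $r^{-2}\nabla f$:
\begin{equation}\label{div5}
\oint_\Sigma r^{-2}=\int_\Omega\left(5r^{-2}+2r^{-3}\la\nabla r,\nabla f\ra\right)
=\int_{S_q^+}\I(\tau(v))\,dv ,
\end{equation}
where
$$
\I(s)=\int_0^s\left(5t^{-2}+2t^{-3}f'(t)\right)J(t)\,dt .
$$
To justify the first equality, apply the divergence theorem to the Lipschitz
field $(r^2+\ve)^{-1}\nabla f$ and let $\ve\to0$. The second is integration
in polar coordinates.

\begin{lma}\label{mono}
For $v\in S_q^+$ we have
\begin{align*}
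\left(\frac34+\frac1{T^2}\right)\frac{J(T)}b-\I(\tau)&\le4a
&&\text{if }v\in M_q,\\
-\I(\tau)&\le4a&&\text{if }v\notin M_q .
\end{align*}
In either case, equality implies $\Ric(v,v)=0$.
\end{lma}

\begin{proof}
On $(0,\tau)$ define
$$
Y=e^j=\frac J{s^4},\qquad \alpha=\frac{fY}s>0,\qquad \beta=-\alpha' .
$$
Since $Y=1+O(s^2)$ and $f=as-s^2/2+O(s^3)$, we have $\alpha(0)=a$ and
$\beta(0)=1/2$. By \eqref{ode},
$$
j''+\frac{2j'}s+\frac{j'^2}4+\frac{f''+1}f\le0 .
$$
Substituting $f=s\alpha e^{-j}$ and multiplying by $\alpha$, we obtain
\begin{equation}\label{beta}
\beta'\ge-\frac{2\beta}s+2\beta j'+\frac Ys+\frac54\alpha j'^2 .
\end{equation}
In particular $(s^2\beta/Y^2)'\ge s/Y$, so $\beta>0$. Put $x=Y/\beta$ and
$U=sY^2/\beta=sxY$. By \eqref{beta},
\begin{equation}\label{Ux}
U'\le xY(3-x)-s\alpha x^2j'^2,\qquad x'\le x\left(\frac{2-x}s-j'\right).
\end{equation}
Since $\alpha'=-Y/x$, it follows that
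\begin{equation}\label{Q1}
(U+4\alpha)'\le-\frac{(x-2)^2(x+1)}x\,Y-s\alpha x^2j'^2 .
\end{equation}
From $Yf'=\alpha-s\beta-s\alpha j'$ we also have
\begin{equation}\label{Iprime}
\I'=5s^2Y+2sYf'=s^2Y\left(5-\frac2x\right)+2s\alpha-2s^2\alpha j' .
\end{equation}

We claim that the locally Lipschitz function
$$
\Q=U+4\alpha+\frac34s^2U+s^2\alpha\,(x-1)_+-\I
$$
is nonincreasing. On the set $\{x>1\}$, \eqref{Ux} and \eqref{Iprime} give
\begin{align*}
\left(\frac34s^2U+s^2\alpha(x-1)-\I\right)'
\le{}&-\frac{3(x-1)(x-2)^2}{4x}\,s^2Y\\
&-s\alpha\left[(x-2)^2+(x-2)sj'+\frac34x^2(sj')^2\right].
\end{align*}
The quadratic form in brackets is nonnegative because $3x^2>1$. So on this
set $\Q'$ is at most the right side of \eqref{Q1}. On the set $\{x\le1\}$,
the derivative of $s^2\alpha(x-1)_+$ vanishes almost everywhere, and we have
$$
\frac{(x-2)^2(x+1)}x\ge2,\qquad (s^2U)'\le s^2xY(5-x)\le4s^2Y .
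$$
Moreover $\I'\ge(5s^2-2s)Y$, since $f'\ge-1$. Therefore
$$
\Q'\le-2Y(1-s+s^2)<0
$$
almost everywhere on $\{x\le1\}$. This proves the claim.

As $s\to0$, $\Q\to4a$. Since $\Q\ge-\I$, we get $-\I(\tau)\le4a$ for every
$v$. If $v\in M_q$, then at $s=T$ we have $\alpha=0$, $\beta=bY/T$ and
$U=T^{-2}J(T)/b$. This gives the first inequality of the lemma.

In the case of equality $\Q$ is constant. The estimates above then force
$x=2$ and $j'=0$. Thus $Y=1$, $\beta=1/2$ and $f=as-s^2/2$, so $\rho=0$.
\end{proof}

\begin{thm}\label{thm-5}
If $n=5$ and $\Sigma$ is connected, then $V(g)\ge V_*$, with equality only
for a Euclidean ball.
\end{thm}

\begin{proof}
Integrate the inequalities of Lemma \ref{mono} over $S_q^+$. By \eqref{area}
with $\varphi=\frac34+r^{-2}$, and by \eqref{div5},
$$
\oint_\Sigma\left(\frac34+r^{-2}\right)-\oint_\Sigma r^{-2}\le4\mu_5=2\pi^2 .
$$
Hence $|\Sigma|\le8\pi^2/3=\omega$, and $V(g)\ge V_*$ by \eqref{ratio}. If
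equality holds, then $\Ric(v,v)=0$ for every $q$ and almost every
$v\in S_q^+$, and Lemma \ref{basic}(i) applies.
\end{proof}

Theorem \ref{main} follows from Theorems \ref{thm-34}, \ref{thm-6} and
\ref{thm-5}, since a Euclidean ball obviously gives equality.

\section{Volume comparison in higher dimensions}\label{sec-high}

In this section $n\ge7$, $\Sigma$ is connected and $\kappa=1$. Let
$$
\ve=\frac2{n-1},\qquad c^2=1+2\ve,\qquad w^2=c^2+2f,\qquad \hat g=w^2g .
$$
By the Maupertuis principle, the geodesics of $\hat g$ are the
reparametrizations of the solutions of
\begin{equation}\label{traj}
\nabla_{\sigma'}\sigma'=\nabla f,\qquad |\sigma'|=w .
\end{equation}
On $\Sigma$ we have $1+\partial_\nu\log w=1-c^{-2}>0$, so $\Sigma$ is also
strictly convex for $\hat g$.

Fix $q\in\Sigma$. For $v\in S_q^+$, we now let $\sigma_v$ be the solution of
\eqref{traj} with $\sigma_v'(0)=cv$. As before, $T$ is its first return time,
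$\rho=\Ric(\sigma_v',\sigma_v')$, $a=f'(0)=c\cos\theta$ and
$b=-f'(T)=\la\sigma_v'(T),\nu\ra$. Write the pullback of the volume form of
$g$ under $(s,v)\mapsto\sigma_v(s)$ as $A(s)\,ds\,dv$, so that
$A=c^ns^{n-1}(1+O(s))$. Let $\hat M_q$ be the set of $v$ such that
$T<\infty$, $\sigma_v$ is $\hat g$-minimizing on $[0,T]$, and $A(T)>0$. As in
\eqref{area},
\begin{equation}\label{area2}
|\Sigma|\le\int_{\hat M_q}\frac{A(T)}b\,dv .
\end{equation}

\begin{lma}\label{osc}
Let $v\in\hat M_q$, $\eta(s)=\int_0^sw^{-2}\,dt$ and $\J=c^{2-n}A\eta$. Then
$$
\J(T)\le\frac{256}{169\,e^2}\cdot\frac{abT}{\ve^2}.
$$
\end{lma}

\begin{proof}
Let $d$ be the $\hat g$-distance from $q$. It is smooth near $\sigma_v(s)$
for $0<s<T$. With derivatives taken in $g$, we have $\nabla d=\sigma_v'$,
$|\nabla d|^2=c^2+2f$ and $\Delta d=A'/A$. The component of $\nabla^2d$ in
the direction of $\sigma_v'$ is $\zeta=w'/w$. The Bochner formula and
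$\Delta f=-n$ give
$$
(\Delta d)'+\zeta^2+\frac{(\Delta d-\zeta)^2}{n-1}+n+\rho\le0 .
$$
The function $k=\eta'/\eta$ satisfies $k'=-2\zeta k-k^2$. Hence
$\Theta=\J'/\J=\Delta d+k$ satisfies
\begin{equation}\label{ric2}
\Theta'+n+\rho\le-(\zeta+k)^2-\frac{(\Delta d-\zeta)^2}{n-1}\le-\frac{\Theta^2}n .
\end{equation}
Also, $f''=\nabla^2f(\sigma_v',\sigma_v')+|\nabla f|^2$ and
$|\nabla f|^2\le1-2f$. So by \eqref{eq},
\begin{equation}\label{rho2}
\rho\ge\frac{f''}f+4+\frac{2\ve}f .
\end{equation}

We first show that $T<\pi$. Let $\phi=\sin(\pi s/T)$. Multiplying
\eqref{ric2} by $\phi^2$ and integrating by parts gives
$\int\phi^2(n+\rho)\le n\int\phi'^2$. In the same way,
$\int\phi^2f''/f\ge-\int\phi'^2$. By \eqref{rho2} we get
$n+4\le(n+1)\pi^2/T^2$, as required.

We may therefore apply Lemma \ref{green} with $m=n$ and $\epsilon=1$. Write
$f=Ge^\psi$, so that $\psi$ is smooth on $[0,T]$ and
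$\psi(0)+\psi(T)=\log(ab)$. Since $G''+4G=-2\cot T$, \eqref{rho2} and an
integration by parts give
\begin{equation}\label{Grho}
\int_0^TG\rho\ge-2T\cot T+\int_0^T\left(G'\psi'+G\psi'^2+2\ve e^{-\psi}\right).
\end{equation}
Put $h=T/2$ and $\chi(s)=\sin(h-s)/\sin h$. Completing the square,
$$
G'\psi'+G\psi'^2\ge\chi\psi'-\frac{(G'-\chi)^2}{4G}.
$$
Here $G=(\cos^2(h-s)-\cos^2h)/\sin T$ and $G'=\chi\cos(h-s)/\cos h$, so
$$
\frac{(G'-\chi)^2}{4G}=\frac{\tan h}2\cdot
\frac{\cos(h-s)-\cos h}{\cos(h-s)+\cos h}\,\chi^2\le\frac{\tan h}2\,\chi^2 .
$$
Moreover $\int_0^T\chi^2=(h-\sin h\cos h)/\sin^2h\le h$.

Let $\bar\psi$ be the mean of $\psi$ for the probability density
$-\chi'/2$, which is at most $1/(2\sin h)$. Then
$\int_0^T\chi\psi'=2\bar\psi-\log(ab)$, and by Jensen's inequality
$\int_0^Te^{-\psi}\ge2e^{-\bar\psi}\sin h$. Since
$$
2\bar\psi+4\ve e^{-\bar\psi}\sin h\ge2+2\log(2\ve\sin h)
$$
and $2T\cot T=2h(\cot h-\tan h)$, Lemma \ref{green} and \eqref{Grho} yield
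$$
\J(T)\le\frac{ab}{\ve^2}\,\sin^{n-2}T\,\cos^2h\,
\exp\left(2h\cot h-2-\frac32h\tan h\right).
$$
For $0<h<\pi/2$ we have $h\cot h\le1-h^2/3$, $\tan h\ge h$,
$\cos h\le e^{-h^2/2}$ and $\sin T\le Te^{-T^2/6}$. As $n-2\ge5$, it follows
that
$$
\J(T)\le\frac{ab}{\ve^2}\,T^5e^{-13T^2/8}.
$$
The maximum of $T^4e^{-13T^2/8}$ is $(16/13)^2e^{-2}$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm-high}
If $n\ge7$, $\Sigma$ is connected and $\kappa=1$, then
$$
|\Sigma|\le\frac13(n-1)^{3/2}\,\omega .
$$
\end{thm}

\begin{proof}
Since $2f\le1$, we have $\eta(T)\ge T/(2+2\ve)$. By \eqref{area2}, Lemma
\ref{osc} and $c^{n-1}=(1+2\ve)^{1/\ve}$,
$$
|\Sigma|\le\frac{512}{169\,e^2}\cdot
\frac{(1+2\ve)^{1/\ve}(1+\ve)}{\ve^2}\,\mu_n .
$$
The logarithm of $(1+2\ve)^{1/\ve}(1+\ve)$ is at most
$2-\ve+\frac83\ve^2$, which is less than $2$ because $\ve\le1/3$. By the
log-convexity of the Gamma function,
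$$
\frac{\mu_n}\omega=\frac{\Gamma(n/2)}{2\sqrt\pi\,\Gamma((n+1)/2)}
\le\frac1{\sqrt{2\pi(n-1)}} .
$$
Thus $|\Sigma|\le\frac{128}{169\sqrt{2\pi}}(n-1)^{3/2}\omega$, and the
constant is less than $1/3$.
\end{proof}

Theorem \ref{main-high} now follows from \eqref{ratio}. The bound
$\delta_n>3/4$ is equivalent to $N^{3/2}<3(4/3)^N$ for $N=n-1$. This holds
for $N=6$, and then for all larger $N$ because $(7/6)^{3/2}<4/3$.

\begin{rmk}
In Theorems \ref{main} and \ref{main-high}, connectedness is used only to
ensure that $H$ has the same value on all components of $\Sigma$. We do not
know whether this can be dropped for $n\ge5$.
\end{rmk}

\section{Appendix: A one-dimensional inequality}

We prove here the inequality used in Theorem \ref{thm-6}. Recall that
$D(u)=u^{-1}-1+\log u$.

\begin{lma}\label{onedim}
Let $u$ be a smooth positive function on $[0,T]$. Let $f_0=s(T-s)/2$,
$f=f_0u$ and $\E=\frac2T\int_0^TD(u)\,ds$. Then
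$$
6\int_0^Tf\left[1+(2+f'')^2\right]ds\ge T^3e^{-\E},
$$
and the inequality is strict if $\E>0$.
\end{lma}

\begin{proof}
By scaling we may take $T=1$. Call the left side $I$, and let
$d\pi=12f_0\,ds$. This is a probability measure with density at most $3/2$,
so
\begin{equation}\label{Dpi}
\int D(u)\,d\pi\le\frac34\E .
\end{equation}
Let $\ell=\ell(u)$ be a nonincreasing $C^1$ function. Expanding
$(u(2+f'')-\ell)^2\ge0$ gives
$$
f(2+f'')^2\ge2f_0\ell\,(2+f'')-f_0\ell^2/u .
$$
Since $f_0f''=(f_0^2u')'-f_0u$ and $\ell$ is nonincreasing, an integration by
parts shows that $\int f_0\ell f''\ge-\int f_0\ell u$. Therefore
\begin{equation}\label{Phi}
2I\ge\int\Phi(u)\,d\pi,\qquad \Phi(u)=u+4\ell-2\ell u-\frac{\ell^2}u .
\end{equation}

Suppose first that $\E\le2/5$. Take $\ell=1$ for $u\le1$ and $\ell=u(2-u)$
for $u\ge1$. We claim that $2-\Phi\le\frac{17}8D$. For $u\le1$ we have
$2-\Phi=(1-u)^2/u\le2D(u)$, because $u^{-1}-u+2\log u\ge0$. For $u\ge1$ we
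have $2-\Phi=(u-1)^2(2-u)$, while $\log u\ge2(u-1)/(u+1)$ gives
$D(u)\ge(u-1)^2/(u(u+1))$. With $y=u-1\ge0$,
$$
u(u+1)(2-u)=2+y-2y^2-y^3\le\frac{17}8 ,
$$
and the claim follows. By \eqref{Dpi} and \eqref{Phi},
$$
I\ge1-\frac{51}{64}\E\ge1-\E+\frac{\E^2}2\ge e^{-\E},
$$
and the second inequality is strict if $\E>0$.

Suppose now that $\E>2/5$, and let $m=\frac75+\frac32\E>2$. The inequality
$u^{-1}\le2\log2+2D(u)$ and \eqref{Dpi} give $\int u^{-1}d\pi\le m$. By the
Cauchy--Schwarz inequality, $\int u\,d\pi\ge1/m$. Taking $\ell=1/m$ in
\eqref{Phi},
$$
2I\ge\left(1-\frac2m\right)\frac1m+\frac4m-\frac1m\ge\frac3m .
$$
Hence $I\ge(\frac{14}{15}+\E)^{-1}>e^{-\E}$.
\end{proof}

\end{document}
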